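\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mass}{\mathbf M}
\newcommand{\dd}{\mathrm d}
\newcommand{\cur}[1]{[\![#1]\!]}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Destruction and persistence of calibrations\\ for area-minimizing cycles}
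\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study for which Riemannian metrics an area-minimizing cycle of
codimension at least two can be calibrated. Liu proved that, for every
nonzero integral homology class, the metrics with no calibrated minimizer
form a nonempty open set, and De Lellis conjectured that this set is dense.
We show that the answer changes exactly at the $C^2$ topology. For every
nonzero class, the set is dense in $W^{2,p}$ for all finite $p$, and hence
in $C^{1,\alpha}$ for all $\alpha<1$. For every non-torsion class
represented by an embedded submanifold, it is not dense in $C^2$, and hence
not in $C^\infty$. In particular, on manifolds of dimension at most eight,
the conjecture in the smooth topology fails for every non-torsion class.
A family of metrics on the torus illustrates both results.

\vspace{0.25cm}
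\noindent\textbf{2020 AMS:} 49Q05; 49Q15; 53C38; 53C42.
\end{abstract}

\section{Introduction}

The theory of currents provides two ways of minimizing area in a homology
class $h\in H_d(M;\Z)$ of a closed oriented Riemannian manifold $(M,g)$
\cite{FF,Federer69,Federer74}. One may use cycles with integer
coefficients or cycles with real coefficients, and the corresponding least
masses satisfy
\[
  m_\R(g,h)=\lim_{k\to\infty}\frac{m_\Z(g,kh)}{k}\leq m_\Z(g,h).
\]
The real problem is convex, and its dual variables are closed forms of
comass at most one. Federer \cite{Federer74} proved that the two masses
agree exactly when the integral minimizers are calibrated by such a form,
in general only measurable, and that this always happens in codimension
one. Calibrations are the main tool for proving that a given cycle is
minimizing \cite{HL}.

In higher codimension the two masses may differ. Examples were found by
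Federer \cite{Federer74} and, for the Plateau problem, by L.\,C.~Young,
Morgan and White \cite{LCYoung,Morgan,White84}; see also \cite{RYoung}.
Liu \cite{Liu} considered the set of smooth metrics
\[
  \Omega_h=\bigl\{g:\ m_\R(g,h)<m_\Z(g,h)\bigr\},
\]
for which no minimizer in $h$ is calibrated. He proved that it is open and
nonempty for every $h\neq0$ of codimension at least two, and that on
complex projective space its closure contains the Fubini--Study metric. In
\cite[Section~1]{Liu} he records the conjecture of De Lellis that
$\Omega_h$ is dense. This would mean that, for a generic metric, no
minimizer of codimension at least two can be certified by a calibration.

No topology is specified in the statement of the conjecture. We find that
the answer depends on this choice, and we locate the transition.

\emph{Topologies weaker than $C^2$.} The conjecture is true in $W^{2,p}$
for every $p<\infty$, and therefore in $C^{1,\alpha}$ for every
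$\alpha<1$ (Theorem~\ref{thm:density}). This holds for every nonzero
class, whether or not its minimizers are singular, and conformal
perturbations suffice. Near a regular piece of a minimizer we place a
connected $k$-sheeted surface at height $\eta$, and we penalize the distance
from it. A real cycle can follow this surface at a cost of order $\eta^2$.
An integral cycle has to pass from one sheet to another, and we show that
this costs more.

\emph{The $C^2$ topology and finer ones.} The conjecture is false for every
non-torsion class which is a multiple of the class of an embedded
submanifold (Theorem~\ref{thm:failure}). Every conformal class contains a
metric with a $C^2$ neighborhood on which the minimizer is unique and is
calibrated by a smooth form. The reason is that the comass of a suitable
calibration decreases quadratically away from the minimizer, and this gap
is controlled by curvature alone (Theorem~\ref{thm:persistence}).

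\emph{Consequences.} If $d\leq5$, or if the codimension is two, then
$\Omega_h$ is dense in the smooth topology only in the trivial case of a
nonzero torsion class (Corollary~\ref{cor:classification}). This covers all
manifolds of dimension at most eight. In contrast, a generic metric of
class $W^{2,p}$ has no nonzero calibrated integral cycle of codimension at
least two (Corollary~\ref{cor:generic}). For non-torsion classes which are
not multiples of an embedded class, we do not decide density in $C^2$
(Remark~\ref{rem:open}).

Several tools are taken from earlier work. The idea of favoring a connected
representative of a multiple of $h$ appears in
\cite{Federer74,Liu}. Here it has to be carried out near an arbitrary
minimizer, with a perturbation of the same order as the second variation.
For this we use Ma\~n\'e's argument for generic uniqueness \cite{Mane} and
a version of Allard's tilt estimate \cite{Allard}. Our curvature
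hypothesis is a form of the strong stability of Tsai and Wang \cite{TW},
and we pass from local to global calibrations by the gluing method of
Zhang \cite{Zhang}. A related persistence result, for calibrated
Diophantine foliations of nearly flat tori, is due to Nguyen
\cite{Nguyen}.

\smallskip

We proceed in the following order. Section~\ref{sec:mass} contains the
background on minimal masses. Sections~\ref{sec:destruction}
and~\ref{sec:persistence} treat the destruction and the persistence of
calibrations. Section~\ref{sec:model} presents the example on the torus and
the consequences stated above. Two auxiliary facts on slices and primitives
are placed in Appendix~\ref{sec:appendix}.

\section{Integral and real minimal mass}\label{sec:mass}

Throughout, $M$ is a closed, connected, oriented smooth manifold of
dimension $n=d+c$, with $d\geq1$ and $c\geq2$. Metrics are smooth unless
otherwise stated. We refer to \cite{Federer69,Simon} for currents. The mass
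and the mass measure of a current $T$ are denoted by $\Mass_g(T)$ and
$\|T\|_g$.

\begin{definition}
For $h\in H_d(M;\Z)$ and a continuous metric $g$, let $m_\Z(g,h)$ be the
infimum of $\Mass_g$ over the integral cycles in $h$. Let $m_\R(g,h)$ be
the infimum over the normal cycles in the image of $h$ in $H_d(M;\R)$. A
\emph{minimizer} is an integral cycle in $h$ of mass $m_\Z(g,h)$.
\end{definition}

Both quantities are continuous under uniform convergence of $g$, and
\begin{equation}\label{eq:multiples}
  m_\R(g,h)\leq k^{-1}m_\Z(g,kh)\qquad\text{for every }k\geq1.
\end{equation}
A \emph{calibration} is a closed flat cochain $\phi$ of comass at most one,
and it \emph{calibrates} $T$ if $T(\phi)=\Mass_g(T)$. For a function $f>-1$
we write $g[f]:=(1+f)^{2/d}g$, so that
\begin{equation}\label{eq:weighted}
  \Mass_{g[f]}(T)=\int(1+f)\,\dd\|T\|_g .
\end{equation}
We shall use the following classical results.

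\begin{proposition}\label{prop:classical}
Let $g$ be a smooth metric.
\begin{enumerate}
\item \emph{(Compactness, \cite{FF}.)} If $T_j$ are integral cycles in $h$
  and $\Mass_g(T_j)\to m_\Z(g,h)$, then a subsequence converges weakly to a
  minimizer $T$, and $\|T_j\|_g\to\|T\|_g$ weakly along it.
\item \emph{(Regularity, \cite{Almgren,DS}.)} Outside a closed set of
  dimension at most $d-2$, empty if $d=1$, a minimizer is locally an
  integer multiple of a smooth embedded minimal submanifold.
\item \emph{(Monotonicity, \cite{Allard,Simon}.)} For every $H>0$ there are
  $a_0,s_0>0$ with the following property. If an integral current $T$
  satisfies $|\int\dv_TZ\,\dd\|T\|_g|\leq H\int|Z|\,\dd\|T\|_g$ for all
  smooth vector fields $Z$, then $\|T\|_g(B_s(x))\geq a_0s^d$ for
  $x\in\spt T$ and $s\leq s_0$.
\item \emph{(Duality, \cite[4.12]{Federer74}.)} A minimizer is calibrated
  if and only if $m_\R(g,h)=m_\Z(g,h)$.
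\end{enumerate}
\end{proposition}

Here $\dv_T$ is the divergence along the approximate tangent plane of $T$.
The next lemma is the convexity argument of Ma\~n\'e \cite{Mane}, applied
to mass measures.

\begin{lemma}\label{lem:unique}
For every $g$ and $h$ there are smooth functions $u$, arbitrarily small in
$C^\infty$, such that all minimizers in $h$ for the metric $g[u]$ have the
same mass measure.
\end{lemma}

\begin{proof}
Let $E$ be the image of $L^2(M)$ under the heat semigroup at time one, with
the transported norm. It is a separable Hilbert space, continuously embedded
in $C^\infty(M)$ and dense in $C(M)$. By \eqref{eq:weighted}, the function
$b(u):=m_\Z(g[u],h)$ is concave and continuous on $\{u\in E:u>-1\}$. By
Mazur's theorem it is G\^ateaux differentiable on a dense subset.

Let $u$ be a point of differentiability and let $T$ be a minimizer for
$g[u]$. For $v\in E$ and small $t$ of either sign,
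\[
  b(u+tv)\leq b(u)+t\int v\,\dd\|T\|_g .
\]
Hence $\int v\,\dd\|T\|_g=Db(u)v$ for every $v\in E$, which determines
$\|T\|_g$.
\end{proof}

\section{Destruction of calibrations}\label{sec:destruction}

Until Theorem~\ref{thm:density}, we fix a class $h\neq0$ and a metric $g$
for which all minimizers have the same mass measure $\mu$. We fix a
minimizer $T$, set $m:=m_\Z(g,h)$, and omit the subscript $g$.

\subsection{A competitor with several sheets}

Let $\mathbb S^1=\R/2\pi\Z$ and
\[
  D:=\{(\theta,z)\in\mathbb S^1\times\R^{d-1}:|z|\leq4\}.
\]
We identify $D$ with a smoothly embedded piece of the regular part of
$\spt T$ over which the normal bundle is trivial. If $d\geq2$, this is
possible because $D$ embeds in a $d$-dimensional ball. If $d=1$, we take a
component of $\spt T$, which is a simple closed geodesic with orientable,
hence trivial, normal bundle. In that case the variable $z$ is absent and
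all cutoff functions of $z$ below equal one.

An orthonormal normal frame and the normal exponential map give coordinates
$(\theta,z,y)$ on a tube
\[
  \mathcal U:=D\times\{y\in\R^c:|y|\leq R\}.
\]
For $R\in(0,1)$ small, $\spt T\cap\mathcal U=D\times\{0\}$, and $T$
coincides there with $Q\cur{D\times\{0\}}$ for an integer $Q\geq1$. We set
\[
  k:=Q+1,\qquad \mathcal U_s:=\mathcal U\cap\{|z|\leq s\}.
\]
Fix smooth functions $\zeta,\sigma,\chi$ of $z$ with values in $[0,1]$.
They equal one on the balls of radii $1,2,3$ and have compact support in
the open balls of radii $2,3,4$, respectively.

Since $c\geq2$, we may write $\R^c=\mathbb C\times\R^{c-2}$. Let
$\widetilde D$ be the $k$-fold cover of $D$ on which
$\theta\in\R/2\pi k\Z$. For $0\leq\eta<R/2$ define
\begin{align*}
  \Phi_\eta(\theta,z)
  &:=\bigl(\theta,z,\eta\chi(z)(e^{i\theta/k},0)\bigr),
  \qquad(\theta,z)\in\widetilde D,\\
  S_\eta&:=kT+Q\bigl((\Phi_\eta)_\#\cur{\widetilde D}
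    -(\Phi_0)_\#\cur{\widetilde D}\bigr).
\end{align*}

\begin{lemma}\label{lem:competitor}
The current $S_\eta$ is an integral cycle in the class $kh$, and there is
$C_0>0$ such that
\begin{equation}\label{eq:competitor}
  \Mass(S_\eta)\leq k\,(m+C_0\eta^2).
\end{equation}
\end{lemma}

\begin{proof}
The maps $\Phi_t$, $0\leq t\leq\eta$, agree near $\partial\widetilde D$, so
the first assertion follows from the homotopy formula. Since
$(\Phi_0)_\#\cur{\widetilde D}=k\cur{D\times\{0\}}$, the cycle $S_\eta$
equals $Q(\Phi_\eta)_\#\cur{\widetilde D}$ in $\mathcal U$ and $kT$
elsewhere. The area of the immersion $\Phi_\eta$ is a smooth function of
$\eta$. Its derivative at zero vanishes, because $\Phi_0$ is minimal and the
variation has compact support. This gives \eqref{eq:competitor}.
\end{proof}

We next construct a weight vanishing on $S_\eta$. Write
$Y=(Y_1,Y')\in\mathbb C\times\R^{c-2}$ and choose a smooth function
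$W:\mathbb S^1\times\R^c\to[0,\infty)$, positive for $|Y|\geq3/2$, such that
\[
  W(\theta,Y)=
  \begin{cases}
    |Y_1^k-e^{i\theta}|^2+|Y'|^2,&|Y|\leq3/2,\\
    |Y|^2,&|Y|\geq2.
  \end{cases}
\]
Fix $\delta\in(0,1/2)$ such that $W>2\delta$ for $|Y|\geq3/2$, and set
$W_\eta(\theta,z,y):=W(\theta,y/\eta)$. Let $\beta:\R^c\to[0,1]$ be smooth,
equal to one on the unit ball and compactly supported in the open ball of
radius two. For parameters
\begin{equation}\label{eq:parameters}
  \Lambda\geq1,\qquad 0<r\leq\min\{R/3,1/\Lambda\},\qquad 0<\eta<r/2,
\end{equation}
define
\begin{equation}\label{eq:weight}
  f=f_{\Lambda,r,\eta}:=\Lambda\,\sigma(z)\,\beta(y/r)\,\eta^2W_\eta
\end{equation}
on $\mathcal U$, and $f:=0$ elsewhere. In the rest of this section, $C$
denotes constants independent of $\Lambda$, $r$ and $\eta$.

\begin{lemma}\label{lem:weight}
The function $f$ is smooth and nonnegative, and it vanishes on
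$\spt S_\eta$. Moreover,
\begin{equation}\label{eq:weight_bounds}
  \|f\|_{C^1}\leq C,\qquad
  \|f\|_{C^2}\leq C\Lambda,\qquad
  |\nabla f|^2\leq C\Lambda f,
\end{equation}
and $\|f\|_{W^{2,p}}\leq C\Lambda r^{c/p}$ for $1\leq p<\infty$.
\end{lemma}

\begin{proof}
Where $\sigma\neq0$ we have $\chi=1$, so $W_\eta=0$ on that part of the
image of $\Phi_\eta$. Hence $f=0$ on $\spt S_\eta$. For $j=0,1,2$, the
derivatives of order $j$ of $\eta^2W_\eta$ are bounded by $Cr^{2-j}$ on
$\{|y|\leq2r\}$. Those of $f$ are therefore bounded by
$C\Lambda r^{2-j}$. This proves the first two bounds, since
$\Lambda r\leq1$. It also proves the Sobolev bound, since $\spt f$ has
volume at most $Cr^c$. Finally, Taylor's formula along geodesics shows that
every nonnegative smooth function on $M$ satisfies
$|\nabla f|^2\leq2f\sup|\nabla^2f|$.
\end{proof}

\subsection{Lower bound for integral cycles}

Integrality enters through the following estimate for loops. By the
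\emph{degree} of a loop in $\mathcal U$ we mean the degree of its
$\theta$-component.

\begin{lemma}\label{lem:loop}
There is $a_1>0$, independent of $\eta$, with the following property. If
$\gamma$ is a Lipschitz loop in $\mathcal U$, parametrized by arc length,
whose degree is not a multiple of $k$, then
\[
  \int_\gamma\mathbf 1_{\{W_\eta\geq\delta\}}
  \Bigl(1+\frac{|\dot y|}{\eta}\Bigr)\dd s\geq a_1 .
\]
\end{lemma}

\begin{proof}
Set $Y=y/\eta$. If $W_\eta\leq2\delta$ along all of $\gamma$, then
$|Y|<3/2$ and $|Y_1^k-e^{i\theta}|<1$. Thus $Y_1$ does not vanish, and the
degree of $\gamma$ is $k$ times the winding number of $Y_1$. This is
excluded, so $W_\eta>2\delta$ at some point of $\gamma$.

If $W_\eta\geq\delta$ along all of $\gamma$, the integral is at least the
length of $\gamma$, which is bounded below because the degree is nonzero.
Otherwise $\gamma$ contains an arc along which $W_\eta$ stays in
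$[\delta,2\delta]$ and passes from $\delta$ to $2\delta$. On this arc
$|Y|<3/2$, so the derivative of $W_\eta\circ\gamma$ is bounded by
$C(1+|\dot y|/\eta)$. Integration over the arc gives the claim.
\end{proof}

For a $d$-plane $P$ tangent to $M$ at a point of $\mathcal U$, with
orthonormal basis $v_1,\dots,v_d$, define its \emph{tilt} by
\[
  \tau(P):=\Bigl(\sum_{i=1}^d|\dd y(v_i)|^2\Bigr)^{1/2}.
\]
Let $X:=\sum_ay^a\partial_{y^a}$. The next lemma is the pointwise
inequality behind Allard's tilt estimate.

\begin{lemma}\label{lem:tilt}
For every $d$-plane $P$ at a point of $\mathcal U$,
\[
  \dv_P(\zeta^2X)\geq\tfrac12\zeta^2\tau(P)^2-C|y|^2 .
\]
\end{lemma}

\begin{proof}
Write $x=(\theta,z)$, and let $g_D$ and $\mathrm{II}$ be the metric and the
second fundamental form of $D$. In the coordinates $(x,y)$,
\[
  g_{ij}=(g_D)_{ij}-2\langle\mathrm{II}_{ij},y\rangle+O(|y|^2),\qquad
  g_{ia}=O(|y|),\qquad g_{ab}=\delta_{ab}+O(|y|).
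\]
The divergence $\dv_PX$ is half the trace on $P$ of the Lie derivative
$\mathcal L_Xg$. Since $\tau=\tau(P)$ is bounded, we obtain
\[
  \dv_PX=\tau^2-\sum_i\langle\mathrm{II}(\bar v_i,\bar v_i),y\rangle
  +O(|y|\tau+|y|^2),\qquad\bar v_i:=\dd x(v_i).
\]
Let $V$ be the square matrix whose columns are the $\bar v_i$, written in
a $g_D$-orthonormal basis. Then $V^{\mathsf T}V=I+O(\tau^2+|y|)$. The same
holds for $VV^{\mathsf T}$, which is symmetric and has the same
eigenvalues. Since $D$ is minimal, it follows that
$\sum_i\mathrm{II}(\bar v_i,\bar v_i)=O(\tau^2+|y|)$. Therefore
$\dv_PX=\tau^2+O(|y|\tau+|y|^2)$.

We also have $g(X,v_i)=O(|y|\tau+|y|^2)$. Hence
\[
  \dv_P(\zeta^2X)=\zeta^2\dv_PX+2\zeta\sum_i\dd\zeta(v_i)\,g(X,v_i)
  \geq\zeta^2\tau^2-C\zeta\,(|y|\tau+|y|^2),
\]
and Young's inequality completes the proof.
\end{proof}

We can now show that no integral cycle in $h$ is as cheap as $S_\eta/k$.

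\begin{proposition}\label{prop:lower}
There is $\Lambda\geq1$ such that, for every $r$ as in
\eqref{eq:parameters} and all sufficiently small $\eta>0$,
\[
  m_\Z\bigl(g[f_{\Lambda,r,\eta}],h\bigr)>m+C_0\eta^2 .
\]
\end{proposition}

\begin{proof}
Fix $\Lambda$ and $r$, and suppose that the inequality fails along a
sequence $\eta\to0$. We shall prove that $\Lambda\leq C$. Let $T_\eta$ be a
minimizer for $g[f]$. By \eqref{eq:weighted} and $\Mass(T_\eta)\geq m$,
\begin{equation}\label{eq:energy}
  \Mass(T_\eta)\leq m+C_0\eta^2,\qquad
  \int f\,\dd\|T_\eta\|\leq C_0\eta^2 .
\end{equation}
The first variation of \eqref{eq:weighted} gives
\begin{equation}\label{eq:first_variation}
  \int\bigl[(1+f)\dv_{T_\eta}Z+\dd f(Z)\bigr]\dd\|T_\eta\|=0
\end{equation}
for every smooth vector field $Z$.

We first locate $T_\eta$. By \eqref{eq:energy} and
Proposition~\ref{prop:classical}(1), we may assume that $T_\eta$ converges
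to a minimizer $T_0$ for $g$ and that $\|T_\eta\|\to\|T_0\|=\mu$. Applying
\eqref{eq:first_variation} to $Z/(1+f)$ and using
\eqref{eq:weight_bounds}, we see that
Proposition~\ref{prop:classical}(3) applies with constants independent of
$\eta$. Hence every limit of points of $\spt T_\eta$ lies in $\spt\mu$. For
small $\eta$, therefore,
\begin{equation}\label{eq:support}
  \spt T_\eta\cap\mathcal U\subset\{|y|<r\}.
\end{equation}
By the constancy theorem, the part of $T_\eta$ in $\mathcal U$ projects
onto an integer multiple $Q_\eta\cur D$ over the interior of $D$. By the
same theorem and $\|T_0\|=\mu$, the cycle $T_0$ equals
$\pm Q\cur{D\times\{0\}}$ in the interior of $\mathcal U$. Testing the weak
convergence with
$\beta(y/r)\zeta(z)\,\dd\theta\wedge\dd z^1\wedge\dots\wedge\dd z^{d-1}$,
we find that $|Q_\eta|=Q$ for small $\eta$.

We next estimate the tilt $\tau$ of the tangent planes of $T_\eta$. By
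\eqref{eq:support}, $f=\Lambda\eta^2W_\eta$ on
$\spt T_\eta\cap\mathcal U_2$. Moreover,
$|y|^2\leq4\eta^2+\eta^2W_\eta$. Thus \eqref{eq:energy} and
\eqref{eq:weight_bounds} yield
\begin{equation}\label{eq:three_bounds}
\begin{gathered}
  \int_{\mathcal U_2}W_\eta\,\dd\|T_\eta\|\leq\frac{C_0}{\Lambda},\qquad
  \int_{\mathcal U_2}|y|^2\,\dd\|T_\eta\|\leq C\eta^2,\\
  \int|\nabla f|^2\,\dd\|T_\eta\|\leq C\Lambda\eta^2 .
\end{gathered}
\end{equation}
Take $Z=\beta(y/r)\zeta^2X$ in \eqref{eq:first_variation}. This field is
supported in $\mathcal U_2$, where it agrees with $\zeta^2X$ near
$\spt T_\eta$. Since $1\leq1+f\leq C$, Lemma~\ref{lem:tilt},
\eqref{eq:three_bounds} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:tilt_bound}
  \int_{\mathcal U_1}\tau^2\,\dd\|T_\eta\|
  \leq C\int_{\mathcal U_2}\bigl(|y|^2+|y|\,|\nabla f|\bigr)\dd\|T_\eta\|
  \leq C\Lambda^{1/2}\eta^2 .
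\end{equation}

Finally, we slice by the coordinate $z$. By Lemma~\ref{lem:slices}, for
almost every $|z|<1$ the slice is a sum of loops whose degrees add up to
$\pm Q$. Since $k=Q+1$ does not divide $Q$, one of these loops satisfies
the hypothesis of Lemma~\ref{lem:loop}. Along it $|\dot y|\leq\tau$ almost
everywhere. Set $E:=\mathcal U_1\cap\{W_\eta\geq\delta\}$. Integrating in
$z$ and using \eqref{eq:slicing}, we obtain
\[
  a_1\leq C\int_E\Bigl(1+\frac\tau\eta\Bigr)\dd\|T_\eta\| .
\]
By \eqref{eq:three_bounds}, $\|T_\eta\|(E)\leq C_0/(\delta\Lambda)$. With
\eqref{eq:tilt_bound} and the Cauchy--Schwarz inequality, this implies
\[
  a_1\leq C\bigl(\Lambda^{-1}+\Lambda^{-1/2}\Lambda^{1/4}\bigr)
  \leq C\Lambda^{-1/4}.
\]
Hence $\Lambda$ is bounded by a constant independent of $r$, and any larger
value has the required property.
\end{proof}

\begin{theorem}\label{thm:density}
Let $g$ be any smooth metric on $M$, let $h\in H_d(M;\Z)$ be nonzero, and
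let $1\leq p<\infty$. There are smooth functions $w$, arbitrarily small in
$W^{2,p}$, such that
\[
  m_\Z(g[w],kh)<k\,m_\Z(g[w],h)\qquad\text{for some }k\geq2 .
\]
In particular, $\Omega_h$ is dense in the $W^{2,p}$ topology for every
$p<\infty$, and in the $C^{1,\alpha}$ topology for every $\alpha<1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:unique}, after a conformal change that is small in
$C^\infty$ we may assume that all minimizers have the same mass measure.
Choose $\Lambda$ as in Proposition~\ref{prop:lower}, then $r$ so that
$\Lambda r^{c/p}$ is as small as desired, and then $\eta$ small. By
Lemma~\ref{lem:weight}, the function $f=f_{\Lambda,r,\eta}$ is small in
$W^{2,p}$ and vanishes on $\spt S_\eta$. Lemma~\ref{lem:competitor} and
Proposition~\ref{prop:lower} give
\[
  m_\Z(g[f],kh)\leq\Mass(S_\eta)\leq k\,(m+C_0\eta^2)<k\,m_\Z(g[f],h).
\]
By \eqref{eq:multiples}, $g[f]\in\Omega_h$. The last assertion follows from
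the Sobolev embedding.
\end{proof}

\begin{remark}\label{rem:bounded}
If all minimizers for $g$ already have the same mass measure, $\Lambda$
stays fixed while $r\to0$. The approximating metrics in $\Omega_h$ are then
bounded in $C^2$.
\end{remark}

\section{Persistence of calibrations}\label{sec:persistence}

We now show that Theorem~\ref{thm:density} fails at $p=\infty$. In this
section $N\subset M$ is a closed, connected, oriented, embedded submanifold
of dimension $d$. For a unit normal vector $\nu$, the shape operator is
defined by $\langle A_\nu w,w\rangle=\langle\nabla_w\nu,w\rangle$.

By a \emph{tube} around $N$ we mean the diffeomorphic image, under the
normal exponential map, of a fiberwise star-shaped open neighborhood of the
zero section. For a point $\exp_x(\rho\nu)$ of a tube, with $|\nu|=1$, we
call $\rho$ its \emph{height} and set $\pi(\exp_x(\rho\nu)):=x$. A $2$-plane
is \emph{radial} if it contains the velocity of one of the geodesics
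$t\mapsto\exp_x(t\nu)$ that fill the tube. Finally, $\vol_N$ is the
Riemannian volume form of $N$.

\subsection{A quadratic gap for the comass}

The following estimate involves only the curvature of $M$ and the shape
operators of $N$. This is what makes it stable under $C^2$ perturbations.

\begin{lemma}\label{lem:gap}
Assume that $N$ is minimal. Let $\kappa>0$, and suppose that
$\|A_\nu\|\leq\kappa/8$ for every unit normal $\nu$. Consider a tube in
which $\kappa\rho\leq1/2$ and every radial plane has sectional curvature at
most $-\kappa^2$. Then the closed form $\pi^*\vol_N$ has comass at most
\begin{equation}\label{eq:gap}
  \exp\bigl(-d\kappa^2\rho^2/8\bigr)
\end{equation}
at every point of height $\rho$.
\end{lemma}

\begin{proof}
We may assume that $\rho>0$. Let $\gamma(t)=\exp_x(t\nu)$, and let
$v\in T_{\gamma(\rho)}M$ be orthogonal to $\dot\gamma(\rho)$. By the Gauss
lemma, $v=J(\rho)$, where $J\perp\dot\gamma$ is the Jacobi field of a
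variation through unit-speed geodesics normal to $N$. Its initial value is
$w:=J(0)=\dd\pi(v)$. The function $\varphi:=|J|^2$ satisfies
\[
  \varphi(0)=|w|^2,\qquad
  \varphi'(0)=2\langle A_\nu w,w\rangle,\qquad
  \varphi''\geq2|J'|^2+2\kappa^2\varphi .
\]
In particular it is convex, so
$\varphi\geq(1-2\rho\|A_\nu\|)|w|^2\geq\frac12|w|^2$ on $[0,\rho]$. Hence
$\varphi''\geq\kappa^2|w|^2$, and two integrations give
\begin{equation}\label{eq:quadratic_form}
  |v|^2\geq\langle G\,\dd\pi(v),\dd\pi(v)\rangle,\qquad
  G:=\Bigl(1+\frac{\kappa^2\rho^2}2\Bigr)I+2\rho A_\nu .
\end{equation}
Since $\dd\pi(\dot\gamma)=0$, this inequality holds for every
$v\in T_{\gamma(\rho)}M$.

Write the eigenvalues of $G$ as $1+b_i$. The hypotheses give
$|b_i|\leq\kappa\rho/2\leq1/4$, and $\tr A_\nu=0$ gives
$\sum_ib_i=d\kappa^2\rho^2/2$. Therefore
\[
  \log\det G\geq\sum_i(b_i-b_i^2)\geq d\kappa^2\rho^2/4 .
\]
By \eqref{eq:quadratic_form}, the Jacobian of $\pi$ on any $d$-plane is at
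most $(\det G)^{-1/2}$, which proves \eqref{eq:gap}.
\end{proof}

\begin{assumption}\label{ass:gap}
The submanifold $N$ is minimal for the metric $g_0$, and the following
hold.
\begin{enumerate}
\item There is $\kappa>0$ such that, for every unit normal $\nu$ of $N$, we
  have $\|A_\nu\|<\kappa/8$ and every $2$-plane containing $\nu$ has
  sectional curvature less than $-\kappa^2$.
\item There is a smooth closed $d$-form $\phi_0$ on $M$ which equals
  $\pi^*\vol_N$ near $N$ and has comass less than one at every point of
  $M\setminus N$.
\end{enumerate}
\end{assumption}

The last step of the next proof is the gluing construction of
Zhang \cite{Zhang}.

\begin{proposition}\label{prop:construction}
If $[N]$ is not a torsion class, every conformal class on $M$ contains a
metric $g_0$ satisfying Assumption~\ref{ass:gap}.
\end{proposition}

\begin{proof}
Start from any metric in the conformal class, and let $\vec H$ be the trace
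of the second fundamental form of $N$. A factor $e^{2u}$ with $u=0$ on $N$
changes this vector into $\vec H-d\,\nabla^\perp u$. We can therefore make
$N$ minimal.

Next apply a factor $e^{2u}$ with $u=\frac\lambda2\rho^2$ near $N$. Since
$u$ and $\dd u$ vanish on $N$, the shape operators do not change. At a
point of $N$, the curvature of the plane with orthonormal basis $\nu,v$,
with $\nu$ normal, decreases by
$\nabla^2u(\nu,\nu)+\nabla^2u(v,v)\geq\lambda$. For $\lambda$ large,
Assumption~\ref{ass:gap}(1) holds. By continuity, Lemma~\ref{lem:gap}
applies in a thin tube.

Since $[N]$ is not torsion, there is a closed $d$-form on $M$ whose
integral over $N$ is the volume of $N$. By Lemma~\ref{lem:primitive}, it
differs from $\pi^*\vol_N$ near $N$ by an exact form. Cutting off a
primitive, we obtain a closed form $\phi_0$ on $M$ which equals
$\pi^*\vol_N$ on a tube $U$. By Lemma~\ref{lem:gap}, its comass is less
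than one on $U\setminus N$. Finally, multiply the metric by a function
which is at least one, equals one near $N$, and is sufficiently large on
$M\setminus U$. This gives Assumption~\ref{ass:gap}(2) and preserves (1).
\end{proof}

\subsection{Perturbation of the metric}

We first continue $N$ to nearby metrics by the implicit function theorem,
as in \cite{White91}. We include the proof because the metrics are close
only in $C^2$.

\begin{lemma}\label{lem:continuation}
Under Assumption~\ref{ass:gap}, every smooth metric $g$ sufficiently close
to $g_0$ in $C^2$ admits a smooth $g$-minimal embedding $F_g:N\to M$. As
$g\to g_0$ in $C^2$, these embeddings converge to the inclusion in $C^2$.
\end{lemma}

\begin{proof}
For a small section $u$ of the $g_0$-normal bundle of $N$, let
$\mathcal H(g,u)$ be the Euler--Lagrange operator of the $g$-area of the
graph $\exp^{g_0}u$. In local coordinates it is a strongly elliptic system
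of the form
\[
  \mathcal H(g,u)=\mathsf a(x,u,Du)\,D^2u+\mathsf b(x,u,Du),
\]
where $\mathsf a$ depends on $g$, and $\mathsf b$ depends on $g$ and its
first derivatives. Fix $q>d$. Near $(g_0,0)$, the map $\mathcal H$ is of
class $C^1$ from $C^2\times W^{2,q}$ to $L^q$. Its derivative in $u$ at
$(g_0,0)$ is the Jacobi operator. By the second variation formula and
Assumption~\ref{ass:gap}(1), its quadratic form is bounded below by
\[
  \int_N\Bigl(|\nabla^\perp u|^2
  +d\kappa^2\bigl(1-\tfrac1{64}\bigr)|u|^2\Bigr).
\]
It is therefore an isomorphism from $W^{2,q}$ to $L^q$. The implicit
function theorem gives solutions $u_g$ of $\mathcal H(g,u_g)=0$ which tend
to zero in $W^{2,q}$, hence in $C^{1,\alpha}$ with $\alpha=1-d/q$.

The coefficients $\mathsf a$ and $\mathsf b$, evaluated along $u_g$, are
then bounded in $C^{0,\alpha}$. By the Schauder estimates, $u_g$ is bounded
in $C^{2,\alpha}$, so it tends to zero in $C^2$. It is smooth because $g$
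is smooth.
\end{proof}

\begin{theorem}\label{thm:persistence}
Under Assumption~\ref{ass:gap}, for every smooth metric $g$ sufficiently
close to $g_0$ in $C^2$, the submanifold $N_g:=F_g(N)$ is calibrated by a
smooth form. For every integer $j\neq0$, the cycle $j\cur{N_g}$ is the
unique normal cycle of least $g$-mass in its real homology class. In
particular,
\[
  m_\R(g,j[N])=m_\Z(g,j[N]).
\]
\end{theorem}

\begin{proof}
Let $U_s$ be the $g_0$-tube of radius $s$ around $N$. Choose $r$ so that
$4r\kappa<1/2$, the tube $U_{4r}$ is defined, $\phi_0=\pi^*\vol_N$ on it,
and all its radial planes have curvature less than $-\kappa^2$.

Let $g\to g_0$ in $C^2$. Identify the normal bundle of $N$ with the
$g$-normal bundle of $N_g$ by $g_0$-parallel transport followed by
$g$-orthogonal projection. By Lemma~\ref{lem:continuation}, these
identifications converge to the identity in $C^1$. The geodesic vector
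fields also converge in $C^1$. Hence the normal exponential maps of $N_g$
converge in $C^1$ to that of $N$ on the closed disc bundle of radius $3r$.
For $g$ close to $g_0$ they are embeddings, their images contain
$\overline U_{2r}$ in the interior, and $N_g\subset U_r$.

The radial directions, curvature tensors and shape operators converge
uniformly. Thus Lemma~\ref{lem:gap} applies to $g$ and $N_g$, with the same
$\kappa$. Let $\pi_g$ be the corresponding projection and set
\[
  \omega_g:=\pi_g^*\vol_{N_g},\qquad
  \lambda_g:=\Mass_g(\cur{N_g})\big/\Mass_{g_0}(\cur N).
\]
Then $\lambda_g\to1$. Since $\pi_g\to\pi$ in $C^1$, we also have
$\omega_g\to\phi_0$ uniformly on $\overline U_{2r}$.

The submanifolds $N$ and $N_g$ are isotopic in $U_r$, so the closed form
$\omega_g-\lambda_g\phi_0$ has zero integral over $N$. By
Lemma~\ref{lem:primitive}, it equals $\dd\gamma_g$ on $U_{2r}$, with
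$\gamma_g\to0$ uniformly. Fix a smooth function $\xi$ with compact support
in $U_{2r}$ and equal to one on $U_r$, and define
\[
  \phi_g:=\lambda_g\phi_0+\dd(\xi\gamma_g).
\]
This form is smooth and closed, and it converges uniformly to $\phi_0$ on
$M$. On $U_r$ it equals $\omega_g$. It therefore restricts to the volume
form of $N_g$, and by \eqref{eq:gap} it has comass less than one on
$U_r\setminus N_g$. On the compact set $M\setminus U_r$, the comass of
$\phi_0$ is bounded by a constant less than one. The same is then true of
the $g$-comass of $\phi_g$ for $g$ close to $g_0$.

Thus $\phi_g$ or $-\phi_g$ calibrates $j\cur{N_g}$. Any normal cycle of
least mass in the same real class is calibrated by the same form, so it is
supported in $N_g$. By the constancy theorem it is a multiple of
$\cur{N_g}$, and the multiple is determined by its value on $\phi_g$.
\end{proof}

\begin{theorem}\label{thm:failure}
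Let $h\in H_d(M;\Z)$ be a non-torsion class which is an integer multiple of
the class of a closed oriented embedded submanifold. Then every conformal
class contains a metric with a $C^2$ neighborhood disjoint from
$\Omega_h$. In particular, $\Omega_h$ is not dense in the $C^\ell$ topology
for any $2\leq\ell\leq\infty$.
\end{theorem}

\begin{proof}
Since $M$ is connected and $c\geq2$, the components of the submanifold can
be joined by ambient connected sums without changing its class; see
\cite[Section~2]{Liu}. Thus $h=j[N]$, with $N$ connected and $[N]$
non-torsion. Apply Proposition~\ref{prop:construction} and
Theorem~\ref{thm:persistence}.
\end{proof}

\begin{remark}\label{rem:open}
By Thom \cite{Thom}, every class has a nonzero multiple represented by an
embedded submanifold, but the class itself need not be represented in this
way. For a non-torsion class outside the scope of
Theorem~\ref{thm:failure}, we obtain only the density statement of
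Theorem~\ref{thm:density}. Whether $\Omega_h$ can be dense in $C^2$ for such
a class is not decided here, since Lemma~\ref{lem:continuation} does not
apply to singular minimizers.
\end{remark}

\section{A model on the torus and applications}\label{sec:model}

The two phenomena can be seen at the same metric, which may be taken real
analytic and arbitrarily close to a flat one.

\begin{example}\label{ex:torus}
Let $M=(\R/2\pi\Z)^d\times(\R/2\pi\Z)^c$, with coordinates $(x,y)$, let
$N=\{y=0\}$, and let $h=[N]$. For $\varepsilon>0$ set
\[
  g_\varepsilon:=e^{2\varepsilon V(y)}\bigl(|\dd x|^2+|\dd y|^2\bigr),
  \qquad V(y):=\sum_{a=1}^c(1-\cos y^a).
\]
The torus $N$ is totally geodesic, and every plane containing a normal
vector of $N$ has curvature at most $-\varepsilon$. The momenta conjugate
to $x$ are conserved, so $x$ is constant along normal geodesics. Hence
$\pi^*\vol_N$ agrees near $N$ with
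$\phi_0=\dd x^1\wedge\dots\wedge\dd x^d$, whose comass is
$e^{-d\varepsilon V}$. Thus Assumption~\ref{ass:gap} holds.

By Theorem~\ref{thm:persistence}, every metric in a $C^2$ neighborhood of
$g_\varepsilon$ has a unique minimizer in $h$, and this minimizer is
calibrated. By Theorem~\ref{thm:density} and Remark~\ref{rem:bounded},
$g_\varepsilon$ is nevertheless the limit, in every $W^{2,p}$ with
$p<\infty$, of a $C^2$-bounded sequence of metrics with no calibrated
minimizer in $h$.
\end{example}

In low dimension and in codimension two, the answer to the conjecture is
complete.

\begin{corollary}\label{cor:classification}
Assume that $d\leq5$ or $c=2$, as is always the case when $n\leq8$, and let
$h\in H_d(M;\Z)$ be nonzero. Then $\Omega_h$ is dense in $W^{2,p}$ for every
$p<\infty$. For $2\leq\ell\leq\infty$, it is dense in $C^\ell$ if and only
if $h$ is a torsion class.
\end{corollary}

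\begin{proof}
The first assertion is Theorem~\ref{thm:density}. If $h$ is torsion, then
$m_\R(g,h)=0<m_\Z(g,h)$ for every $g$. If it is not, we apply
Theorem~\ref{thm:failure}, since in this range of dimensions every integral
class is represented by an embedded submanifold
\cite[Chapitre~II]{Thom}.
\end{proof}

Below the threshold, all classes can be treated at once.

\begin{corollary}\label{cor:generic}
Let $n<p<\infty$. For a residual set of metrics of class $W^{2,p}$ on $M$,
no nonzero integral cycle of dimension between $1$ and $n-2$ is calibrated.
\end{corollary}

\begin{proof}
These metrics form an open subset of a Banach space, and the smooth ones
are dense in it. For each nonzero class $h$ in the given range of
dimensions, the condition $m_\R(g,h)<m_\Z(g,h)$ is open by continuity and
dense by Theorem~\ref{thm:density}. There are countably many classes, so
all these conditions hold on a residual set. A nonzero calibrated integral
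cycle would have a nonzero class $h$, and its mass would equal both
$m_\R(g,h)$ and $m_\Z(g,h)$.
\end{proof}

\appendix
\section{Slices and primitives}\label{sec:appendix}

The first lemma combines the slicing theory of rectifiable currents with
the decomposition of one-dimensional integral currents
\cite[4.2.25 and 4.3]{Federer69}. We use the notation of
Section~\ref{sec:destruction}. When $d=1$, the only slice is the current
itself.

\begin{lemma}\label{lem:slices}
Let $S$ be an integral $d$-cycle in $M$ with
$\spt S\cap\mathcal U\subset\{|y|<R\}$. Suppose that its part in
$\mathcal U$ projects onto $Q'\cur D$ over the interior of $D$. Then, for
almost every $|z|<1$, the slice $S_z$ of this part is a countable sum of
Lipschitz loops whose length measures add up to $\|S_z\|$ and whose degrees
add up to $\pm Q'$. These loops are almost everywhere tangent to the
approximate tangent planes of $S$. Moreover, for every Borel function
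$\psi\geq0$,
\begin{equation}\label{eq:slicing}
  \int_{|z|<1}\int\psi\,\dd\|S_z\|\,\dd z
  \leq C\int_{\mathcal U_1}\psi\,\dd\|S\|,
\end{equation}
where $C$ depends only on the Lipschitz constant of the coordinate $z$.
\end{lemma}

\begin{lemma}\label{lem:primitive}
Let $N$ be a closed connected oriented $d$-dimensional submanifold, and let
$U$ be a tube around $N$ whose closure lies in a larger tube. There is
$C>0$ such that every smooth closed $d$-form $\omega$ on $\overline U$ with
$\int_N\omega=0$ has a smooth primitive $\gamma$ satisfying
$\|\gamma\|_\infty\leq C\|\omega\|_\infty$.
\end{lemma}

\begin{proof}
The radial homotopy gives $\omega=\pi^*(\omega|_N)+\dd\gamma_1$, with
$\|\gamma_1\|_\infty\leq C\|\omega\|_\infty$. Write
$\omega|_N=a\vol_N$. Since $N$ is connected and $a$ has mean zero, we can
solve $\Delta v=a$ on $N$. The $W^{2,q}$ estimate with $q>d$ gives
$\|\nabla v\|_\infty\leq C\|a\|_\infty$. The form
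$\gamma:=\gamma_1+\pi^*(\iota_{\nabla v}\vol_N)$ has the required
properties.
\end{proof}

\end{document}
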